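\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmdef}{Theorem \ref{deficiency}}
\newtheorem*{thmclosed}{Theorem \ref{closed}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\db}{\bar{\delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Monotonicity]{A Short Proof of the Monotonicity of Degrees of Generalized Alexander Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of positive deficiency or the fundamental group of a closed, orientable 3-manifold. Harvey proved that the degrees of the generalized Alexander polynomials of $G$ do not decrease when the coefficient group is enlarged, except for a possible loss of $1$ or $2$ when the smaller coefficient group is infinite cyclic. We give a short, self-contained proof that only counts linearly independent elements of modules. A single cyclic module accounts for both losses, and the closed case follows from the first case by removing one well-chosen knot. The proof uses no Reidemeister torsion, skew polynomial rings, surgery presentations or twisted Poincar\'e duality. It also applies to non-orientable 3-manifolds.
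\end{abstract}

\maketitle

In \cite{Ha05}, S. Harvey extended T. Cochran's noncommutative knot invariants \cite{Co} to a sequence of integer-valued functions $\db_n$ on the first cohomology of a finitely presented group $G$. For 3-manifold groups these functions give lower bounds for the Thurston norm. More generally, there is a degree $\db_\Gamma(\psi)$ whenever an epimorphism $\psi:G\onto\Z$ factors through a poly-torsion-free-abelian quotient $\Gamma$ of $G$. The main result of \cite{Ha06} compares the degrees for two such quotients
\[
G\onto\Lambda\onto\Gamma\onto\Z .
\]
These data are called an \textbf{admissible triple}. We put $\eps=1$ if the last map is an isomorphism (the \textbf{initial} case) and $\eps=0$ otherwise. The result has two parts \cite[Theorems 2.2 and 2.9]{Ha06}, and the purpose of this paper is to give a simpler proof of both.

\begin{thmdef}
Every admissible triple for a finitely presented group $G$ with $\Def(G)\geq1$ satisfies $\db_\Lambda(\psi)\geq\db_\Gamma(\psi)-\eps$.
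\end{thmdef}

\begin{thmclosed}
Every admissible triple for the fundamental group of a closed, connected 3-manifold, orientable or not, satisfies $\db_\Lambda(\psi)\geq\db_\Gamma(\psi)-2\eps$.
\end{thmclosed}

It follows that $\db_1\leq\db_2\leq\cdots$ for these groups (Corollaries \ref{deficiencyn} and \ref{closedn}). For knot groups this is due to Cochran \cite[Theorem 5.4]{Co}.

Harvey proves the first theorem by mapping a wedge of circles into an infinite cyclic cover and applying a result of R. Strebel \cite{Str} to the relative chain complex. For the second, she presents the manifold by surgery on a special link in a rational homology sphere. She then uses Poincar\'e duality to decide exactly when a longitude vanishes in an Alexander module.

S. Friedl \cite[Theorems 1.3, 7.1 and 7.2]{Fr} gave another proof, which treats the two cases in parallel and is the closest earlier work. He shows that the degree of a noncommutative Reidemeister torsion is monotone, by reducing to a square matrix. To return to $\db_\Gamma$, he uses the Dieudonn\'e determinant to write the torsion as an alternating product of orders of modules over a skew Laurent polynomial ring, and he determines the orders of $H_0$ and $H_2$. His method also allows twisting by a linear representation, which we do not consider. Related inequalities for $L^2$-invariants were proved by Friedl and W. L\"uck \cite{FL} and by P. S\'anchez-Peralta \cite{SP}.

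Both earlier proofs compute correction terms exactly. We show that an obvious upper bound is enough, provided that one first chooses an element $g\in G$ with
\[
g\neq1\text{ in }\Gamma\qquad\text{and}\qquad\psi(g)=\eps .
\]
A cyclic module whose generator is fixed by $g$ has degree at most $\eps$ (Lemma \ref{cyclic}). Removing a knot that represents $g$ turns a closed 3-manifold group into a group of positive deficiency. Taking homology relative to a loop that represents $g$ turns the Alexander module of such a group into a module with a square presentation matrix. Each of these two operations changes the module by at most one such cyclic module, and so costs at most $\eps$. For square matrices the degree is monotone with no loss (Proposition \ref{square}).

Several ingredients are not ours. Lemma \ref{strebel} is Strebel's, and we include its proof. Proposition \ref{square} is a determinant-free form of the matrix step in \cite[\S6]{Fr}, and the idea of lifting independent elements by Strebel's lemma comes from \cite{Co,Ha06}. Harvey also uses the fact that a meridian commutes with a longitude. Friedl and Harvey \cite[\S3]{FH} use a cell representing a nontrivial element in the kernel of the abelian quotient in order to represent torsion by a polynomial matrix. What we add is the pair of reductions above. They replace the surgery and duality arguments of \cite{Ha06}, and the whole passage through torsion in \cite{Fr}. We assume only elementary topology and the Ore property of the group rings, which is already needed to define the degrees.

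\section{Definitions}\label{definitions}

All modules are right modules, and the target $\Z$ of $\psi$ is written additively. The condition $\Def(G)\geq1$ means that $G$ has a finite presentation with more generators than relators.

\begin{definition}
A group $\Gamma$ is \textbf{poly-torsion-free-abelian} (PTFA) if there is a series $1=N_0\vartriangleleft N_1\vartriangleleft\cdots\vartriangleleft N_k=\Gamma$ in which every quotient $N_{i+1}/N_i$ is torsion-free abelian.
\end{definition}

A PTFA group is torsion-free, and its subgroups are PTFA. Its group ring $\Z\Gamma$ is an Ore domain \cite[Proposition 2.5]{COT}, so it has a skew field of fractions $\mathcal K_\Gamma$, which is flat over $\Z\Gamma$ \cite[Proposition II.3.5]{Ste}. For a $\Z\Gamma$-module $M$, put
\[
\rk_\Gamma M=\dim_{\mathcal K_\Gamma}\left(M\otimes_{\Z\Gamma}\mathcal K_\Gamma\right)\in\{0,1,2,\dots,\infty\}.
\]

\begin{remark}\label{rank}
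By flatness, rank is additive on short exact sequences, and $\rk_\Gamma M$ is the supremum of the sizes of the finite $\Z\Gamma$-independent subsets of $M$. A module has rank $0$ if it has a set of generators each of which is killed by some nonzero element of $\Z\Gamma$. The quotient of $(\Z\Gamma)^n$ by the span of $m\leq n$ elements has rank $0$ if and only if $m=n$ and these elements are independent.
\end{remark}

\begin{definition}
Let $\Gamma$ be a PTFA group equipped with an epimorphism onto $\Z$, and let $\Gamma'$ be the kernel of this epimorphism. The \textbf{degree} of a $\Z\Gamma$-module $M$ is
\[
\deg_\Gamma M=
\begin{cases}
\rk_{\Gamma'}M&\text{if }\rk_\Gamma M=0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{definition}
Let $G$ be a finitely generated group. Epimorphisms $\phi_\Gamma:G\onto\Gamma$ and $\psi:G\onto\Z$ form an \textbf{admissible pair} if $\Gamma$ is PTFA and $\psi$ factors through $\phi_\Gamma$. We write $\psi$ also for the induced map $\Gamma\onto\Z$. Conjugation makes
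\[
M_\Gamma(G)=\ker\phi_\Gamma/[\ker\phi_\Gamma,\ker\phi_\Gamma]
\]
a $\Z\Gamma$-module, with $[x]\,\phi_\Gamma(y)=[y^{-1}xy]$. The \textbf{$\Gamma$-degree of $\psi$} is
\[
\db_\Gamma(\psi)=\deg_\Gamma M_\Gamma(G).
\]
\end{definition}

This is the definition given in \cite[\S1]{Ha06}. It is shown there that $\db_\Gamma(\psi)$ is finite, but our arguments do not depend on this. If $X$ is a connected CW-complex with fundamental group $G$ and $X_\Gamma$ is its regular $\Gamma$-cover, then $M_\Gamma(G)\cong H_1(X_\Gamma;\Z)$.

The \textbf{rational derived series} starts with $G_r^{(0)}=G$, and $G_r^{(n+1)}$ consists of the elements of $G_r^{(n)}$ that have finite order in the abelianization of $G_r^{(n)}$. The group $\Gamma_n=G/G_r^{(n+1)}$ is PTFA, and every $\psi:G\onto\Z$ factors through it. The \textbf{$n$th-order degree} is $\db_n(\psi)=\db_{\Gamma_n}(\psi)$. It is extended to all of $H^1(G;\Z)$ by $\db_n(k\psi)=|k|\,\db_n(\psi)$.

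\section{Main Results}\label{mainresults}

\begin{definition}
An \textbf{admissible triple} $(\phi_\Lambda,\phi_\Gamma,\psi)$ for $G$ consists of admissible pairs $(\phi_\Lambda,\psi)$ and $(\phi_\Gamma,\psi)$ such that $\phi_\Gamma$ factors through $\phi_\Lambda$. The triple is \textbf{initial} if $\Gamma'=1$. We put $\eps=1$ for an initial triple and $\eps=0$ for any other.
\end{definition}

Harvey also requires that $\Lambda\onto\Gamma$ not be an isomorphism, but we will not need this. For every admissible triple there is an element $g\in G$ with
\begin{equation}\label{choice}
\phi_\Gamma(g)\neq1,\qquad\phi_\Lambda(g)\neq1,\qquad\psi(g)=\eps .
\end{equation}
Indeed, in the initial case take any $g$ with $\psi(g)=1$, and otherwise lift a nontrivial element of $\Gamma'$.

\begin{theorem}\label{deficiency}
Every admissible triple for a finitely presented group $G$ with $\Def(G)\geq1$ satisfies
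\[
\db_\Lambda(\psi)\geq\db_\Gamma(\psi)-\eps .
\]
\end{theorem}

We first record the consequence for the higher-order degrees \cite[Corollary 2.3]{Ha06}.

\begin{corollary}\label{deficiencyn}
Suppose $\Def(G)\geq1$. Then $\db_n\leq\db_{n+1}$ for all $n\geq1$, and also for $n=0$ if $\beta_1(G)\geq2$. If $\beta_1(G)=1$ and $\psi$ generates $H^1(G;\Z)$, then $\db_0(\psi)-1\leq\db_1(\psi)$.
\end{corollary}

\begin{proof}
We may assume that $\psi$ is onto. Apply Theorem \ref{deficiency} to $\Gamma_{n+1}\onto\Gamma_n\onto\Z$. If this triple is initial, then $\ker\psi=G_r^{(1)}=G_r^{(n+1)}$, so $\beta_1(G)=1$. If moreover $n\geq1$, then the series is constant from $G_r^{(1)}$ on, so $\db_{n+1}(\psi)=\db_n(\psi)$.
\end{proof}

The proof of Theorem \ref{deficiency} rests on three algebraic statements. The first one supplies every error term in this paper.

\begin{lemma}\label{cyclic}
Let $\Delta$ be a PTFA group with an epimorphism $\psi:\Delta\onto\Z$, and let $g\neq1$ be an element of $\Delta$ with $\psi(g)=\eps\in\{0,1\}$. Let $Q$ be a $\Z\Delta$-module generated by an element $q$ with $qg=\pm q$. If there is an exact sequence of $\Z\Delta$-modules
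\[
0\to M\to L\to Q\qquad\text{or}\qquad Q\to L\to M\to0,
\]
then $\deg_\Delta M\leq\deg_\Delta L\leq\deg_\Delta M+\eps$.
\end{lemma}

\begin{proof}
By additivity of rank, it suffices to show that $\rk_\Delta Q=0$ and $\rk_{\Delta'}Q\leq\eps$. The elements $qh$ with $h\in\Delta$ generate $Q$ as an abelian group, and $qh$ is killed by $h^{-1}gh\mp1\neq0$. Hence $\rk_\Delta Q=0$. If $\eps=0$, then the elements $h^{-1}gh\mp1$ lie in $\Z\Delta'$, so $\rk_{\Delta'}Q=0$ as well. If $\eps=1$, then $\Delta=\langle g\rangle\Delta'$, so $q$ generates $Q$ over $\Z\Delta'$ and $\rk_{\Delta'}Q\leq1$.
\end{proof}

\begin{lemma}[Strebel \cite{Str}]\label{strebel}
Let $N$ be a PTFA normal subgroup of a group $H$, and let $F$ be a free $\Z H$-module. A family $(v_i)$ in $F$ is independent over $\Z H$ if its image in $F\otimes_{\Z N}\Z$ is independent over $\Z[H/N]$.
\end{lemma}

\begin{proof}
We induct on the length of a PTFA series for $N$, the case $N=1$ being trivial. Let $h$ run over coset representatives for $N$ in $H$. The hypothesis says that the image of the family $(v_ih)$ is independent over $\Z$, and the conclusion says that $(v_ih)$ is independent over $\Z N$. Since $F$ is free over $\Z N$, we may therefore assume that $H=N$. We may also assume that the family is finite, say of size $s$.

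Let $K\vartriangleleft N$ be the last proper term of the series. The ring $\Z[N/K]$ is a commutative domain. Over this ring, form the matrix whose columns are the coordinates of the images of the $v_i$. By hypothesis, some $s\times s$ minor has nonzero augmentation, and so is nonzero. Thus the images of the $v_i$ are independent over $\Z[N/K]$. Now apply the inductive hypothesis to $K\vartriangleleft N$.
\end{proof}

\begin{proposition}\label{square}
Let $\Lambda\onto\Gamma\onto\Z$ be epimorphisms with $\Lambda$ and $\Gamma$ PTFA. Let $B$ be a $\Z\Lambda$-module with $n$ generators and $m\leq n$ relations, and put $\overline B=B\otimes_{\Z\Lambda}\Z\Gamma$. Then
\[
\deg_\Gamma\overline B\leq\deg_\Lambda B .
\]
\end{proposition}

\begin{proof}
We may assume that $\rk_\Gamma\overline B=0$, since otherwise the left side is $0$. Let $N$ be the kernel of $\Lambda\onto\Gamma$, and write $B$ as the quotient of $F=(\Z\Lambda)^n$ by the span of $a_1,\dots,a_m$. By Remark \ref{rank}, $m=n$ and the images of the $a_j$ in $\overline F=(\Z\Gamma)^n$ are independent over $\Z\Gamma$. By Lemma \ref{strebel}, the $a_j$ are independent over $\Z\Lambda$. Hence $\rk_\Lambda B=0$, and it remains to show that $\rk_{\Gamma'}\overline B\leq\rk_{\Lambda'}B$.

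Choose $t\in\Lambda$ mapping to $1\in\Z$, so that $\Z\Lambda=\bigoplus_{i}t^i\,\Z\Lambda'$, and similarly for $\Gamma$. Let $v_1,\dots,v_k\in F$ have images in $\overline B$ that are independent over $\Z\Gamma'$. Consider the family
\[
v_1,\dots,v_k,\qquad a_jt^i\quad(1\leq j\leq n,\ i\in\Z).
\]
Its image in $\overline F$ is independent over $\Z\Gamma'$, because the images of the $a_jt^i$ form a $\Z\Gamma'$-basis of the kernel of $\overline F\to\overline B$. Now $F$ is free over $\Z\Lambda'$, and $\Lambda'/N=\Gamma'$. So by Lemma \ref{strebel}, the family itself is independent over $\Z\Lambda'$. Since the $a_jt^i$ span the kernel of $F\to B$ over $\Z\Lambda'$, the images of $v_1,\dots,v_k$ in $B$ are independent over $\Z\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deficiency}]
Choose $g$ as in \eqref{choice}. Start with a presentation of $G$ of positive deficiency, and add a generator $x_0$ together with a relator expressing $x_0=g$. The result has generators $x_0,\dots,x_n$ and $m\leq n$ relators. Let $X$ be its presentation 2-complex, and let $S\subset X$ be the circle corresponding to $x_0$.

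For $\Delta=\Lambda$ or $\Gamma$, let $S_\Delta$ be the preimage of $S$ in the cover $X_\Delta$, and put $B_\Delta=H_1(X_\Delta,S_\Delta)$. The cells of $X$ outside $S$ are $n$ edges and $m$ faces. Hence $B_\Delta$ is the cokernel of the cellular boundary map $(\Z\Delta)^m\to(\Z\Delta)^n$, and $B_\Gamma=B_\Lambda\otimes_{\Z\Lambda}\Z\Gamma$.

Since $\phi_\Delta(g)$ has infinite order, $S_\Delta$ is a disjoint union of lines. The sequence of the pair therefore gives an exact sequence
\[
0\to M_\Delta(G)\to B_\Delta\to H_0(S_\Delta).
\]
The module $H_0(S_\Delta)$ is generated by the class of the line through the basepoint, and $\phi_\Delta(g)$ fixes this class. Lemma \ref{cyclic} for $\Gamma$, Proposition \ref{square}, and Lemma \ref{cyclic} for $\Lambda$ now give, in turn,
\[
\db_\Gamma(\psi)\leq\deg_\Gamma B_\Gamma\leq\deg_\Lambda B_\Lambda\leq\db_\Lambda(\psi)+\eps .\qedhere
\]
\end{proof}

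We turn to closed 3-manifolds. All that we need from 3-dimensional topology is the following standard description of the exterior of an arbitrary knot.

\begin{lemma}\label{drill}
Let $G$ be the fundamental group of a closed, connected 3-manifold $X$, and let $g\in G$. There are a finitely presented group $P$ with $\Def(P)\geq1$, an epimorphism $\rho:P\onto G$, and elements $\mu,\ell\in P$ such that $\ker\rho$ is the normal closure of $\mu$, and
\[
\rho(\ell)=g,\qquad\ell^{-1}\mu\ell=\mu^{\pm1}.
\]
\end{lemma}

\begin{proof}
Represent the conjugacy class of $g$ by a knot in $X$. Let $E$ be the complement of an open tubular neighborhood of the knot, and put $P=\pi_1(E)$. The boundary of $E$ is a torus or a Klein bottle. So $E$ is homotopy equivalent to a finite 2-complex with one vertex and Euler characteristic $\chi(E)=\frac12\chi(\partial E)=0$, which shows that $\Def(P)\geq1$.

Let $\mu$ be a meridian in $\partial E$, and let $\ell$ be a loop in $\partial E$ running once along the knot. Then $\ell^{-1}\mu\ell=\mu^{\pm1}$. The manifold $X$ is obtained from $E$ by attaching a 2-cell along $\mu$ and then a 3-cell, so inclusion induces an epimorphism $\rho$ with the stated kernel. Finally, $\rho(\ell)$ is conjugate to $g$, and we conjugate $\mu$ and $\ell$ simultaneously to arrange that $\rho(\ell)=g$.
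\end{proof}

\begin{theorem}\label{closed}
Every admissible triple for the fundamental group $G$ of a closed, connected 3-manifold, orientable or not, satisfies
\[
\db_\Lambda(\psi)\geq\db_\Gamma(\psi)-2\eps .
\]
\end{theorem}

The argument for Corollary \ref{deficiencyn} then gives the following, which in the orientable case is \cite[Corollary 2.10]{Ha06}.

\begin{corollary}\label{closedn}
Let $G$ be the fundamental group of a closed, connected 3-manifold. Then $\db_n\leq\db_{n+1}$ for all $n\geq1$, and also for $n=0$ if $\beta_1(G)\geq2$. If $\beta_1(G)=1$ and $\psi$ generates $H^1(G;\Z)$, then $\db_0(\psi)-2\leq\db_1(\psi)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{closed}]
Choose $g$ as in \eqref{choice} and apply Lemma \ref{drill}. Composing with $\rho$ gives an admissible triple for $P$ with the same $\eps$.

Let $\Delta=\Lambda$ or $\Gamma$. The group $\ker\phi_\Delta$ is the quotient of $\ker(\phi_\Delta\circ\rho)$ by the subgroup generated by the $P$-conjugates of $\mu$. Abelianizing gives an exact sequence
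\[
[\mu]\,\Z\Delta\to M_\Delta(P)\to M_\Delta(G)\to0,
\]
in which $[\mu]\,\phi_\Delta(g)=[\ell^{-1}\mu\ell]=\pm[\mu]$. Lemma \ref{cyclic} for $\Gamma$, Theorem \ref{deficiency} for $P$, and Lemma \ref{cyclic} for $\Lambda$ now give, in turn,
\[
\db_\Gamma(\psi)\leq\db_\Gamma(\psi\circ\rho)\leq\db_\Lambda(\psi\circ\rho)+\eps\leq\db_\Lambda(\psi)+2\eps .\qedhere
\]
\end{proof}

\begin{remark}
The knot removed in \cite{Ha06} always has $\psi$-value $1$. Removing it can raise both degrees by $1$, so in the non-initial case one must prove that the two changes agree. This is the role of the duality argument in \cite[Lemma 2.8]{Ha06}. In that case our knot lies in $\ker\psi$, and removing it changes neither degree.
\end{remark}

\section{Applications}

\subsection{Obstructions to positive deficiency and to being a 3-manifold group}

Since orientability played no role above, the obstruction in \cite[Proposition 3.1]{Ha06} extends to non-orientable manifolds.

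\begin{proposition}
Let $(\phi_\Lambda,\phi_\Gamma,\psi)$ be an admissible triple for a finitely presented group $G$.
\begin{enumerate}
\item If $\db_\Lambda(\psi)<\db_\Gamma(\psi)-\eps$, then $\Def(G)\leq0$.
\item If $\db_\Lambda(\psi)<\db_\Gamma(\psi)-2\eps$, then $G$ is not the fundamental group of a compact, connected 3-manifold whose boundary contains no projective plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) restates Theorem \ref{deficiency}. For (2), suppose that $G=\pi_1(X)$ for such a manifold $X$, and fill each boundary sphere with a ball. If the result is closed, we contradict Theorem \ref{closed}. Otherwise it is homotopy equivalent to a finite 2-complex of nonpositive Euler characteristic. Then $\Def(G)\geq1$, which contradicts (1).
\end{proof}

\subsection{Sharpness of the inequalities}

The following example, taken from \cite[Example 3.2]{Ha06}, shows that both of the losses allowed by Lemma \ref{cyclic} can occur.

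\begin{example}
Let $G=\Lambda=\Z^m$ with $m\geq2$, and let $\Gamma=\Z$. The triple is initial. We have $M_\Lambda(G)=0$ and $M_\Gamma(G)\cong\Z^{m-1}$, so $\db_\Lambda(\psi)=0$ and $\db_\Gamma(\psi)=m-1$. Thus equality holds in Theorem \ref{deficiency} for $\Z^2$, and in Theorem \ref{closed} for the 3-torus.
\end{example}

\begin{thebibliography}{Ha06}

\bibitem[Co]{Co} T. Cochran, \emph{Noncommutative knot theory}, Algebr. Geom. Topol. \textbf{4} (2004), 347--398.

\bibitem[COT]{COT} T. Cochran, K. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[Fr]{Fr} S. Friedl, \emph{Reidemeister torsion, the Thurston norm and Harvey's invariants}, Pacific J. Math. \textbf{230} (2007), 271--296; arXiv:math/0508648.

\bibitem[FH]{FH} S. Friedl and S. Harvey, \emph{Non-commutative multivariable Reidemeister torsion and the Thurston norm}, Algebr. Geom. Topol. \textbf{7} (2007), 755--777.

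\bibitem[FL]{FL} S. Friedl and W. L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 857--900.

\bibitem[Ha05]{Ha05} S. Harvey, \emph{Higher-order polynomial invariants of 3-manifolds giving lower bounds for the Thurston norm}, Topology \textbf{44} (2005), 895--945.

\bibitem[Ha06]{Ha06} S. Harvey, \emph{Monotonicity of degrees of generalized Alexander polynomials of groups and 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{140} (2006), 431--450; arXiv:math/0501190.

\bibitem[SP]{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin 3-manifold groups}, preprint (2026), arXiv:2603.26580.

\bibitem[Ste]{Ste} B. Stenstr\"om, \emph{Rings of Quotients}, Springer-Verlag, 1975.

\bibitem[Str]{Str} R. Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

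\end{thebibliography}

\end{document}
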